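# Symmetric, locking-free multipoint stress and flux schemes on general polytopal meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a finite volume scheme for linear elasticity with one displacement vector per cell on shape-regular polygonal and polyhedral meshes. Its tractions are given by local formulas and balance force and moment on every cell. Its matrix is symmetric and uniformly coercive. It is exact for piecewise affine solutions, and the anisotropic material may jump across every face. We prove optimal error estimates, uniformly in the incompressible limit, without any mesh smoothness or local coercivity condition. For Darcy flow we obtain a scheme with a three-layer stencil and estimates independent of the permeability contrast. The schemes use points slightly displaced from the cell centers, and stencils wider than the vertex stencil. We prove impossibility theorems that explain both features.

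## 1. Introduction

Multipoint flux and stress methods aim at a discretization with one unknown (scalar or vector) per cell that has:

- local flux formulas and exact cell balances;
- a symmetric positive definite (SPD) matrix;
- exactness across material discontinuities;
- convergence on general grids;
- for elasticity, freedom from locking.

Apart from monotonicity, which we do not consider, the first four items are the list of Nordbotten and Keilegavlen [7, §1]. Existing results give up at least one of them.

**Elasticity.** Ambartsumyan, Khattatov, Nordbotten and Yotov obtained SPD displacement systems on simplices [2] and on quadrilaterals [1]. The quadrilaterals must be $O(h^2)$-perturbations of parallelograms, and the displacement-only method also needs a smoothness condition between neighboring cells. Yazici and Yotov [3] treat cuboids; see also [4] for a related method on rectangles and cuboids.

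The multipoint stress approximation applies to general grids but is nonsymmetric in general. Its convergence is proved under a local coercivity condition, and its freedom from locking only for certain grids [5, 6]. The two-point stress method [8] has additional rotation and pressure unknowns, and its convergence is proved on face-orthogonal grids. Locking-free polytopal methods such as [9, 10] use face or vertex unknowns. For the patch reconstruction method [17], the inf-sup condition is tested numerically.

**Darcy flow.** The symmetric multipoint method needs simplices or nearly affine cells [11]. The nonsymmetric ones are only conditionally coercive [12, 13]. The symmetric nine-point scheme [14] needs conditions on the geometry and the coefficients. Cell-centered SUSHI [15] is SPD on general grids, but it lacks classical face conservation and needs face unknowns to resolve discontinuities accurately.

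Closest to our work is Di Pietro's cell centered Galerkin method [16]. It inserts the "L-construction" of [18] into an interior penalty form, and it assumes that the local systems of that construction are uniformly invertible.

**What is new.** Theorems 1 and 2 achieve all the listed properties at once. With Dirichlet conditions they cover every shape-regular mesh of convex polygons or polyhedra. There are two main ideas.

1. The cell points can always be chosen so that all local transmission problems are uniformly invertible, even in the singular limits of the coefficients.
2. The unknowns in a sparse set of cells can be freed to act as normal face bubbles. A graph argument shows that two bubbles per such cell suffice to control one pressure in every cell.

Theorem 3 shows that centroid schemes, and symmetric vertex-stencil schemes with points near the centroids, cannot achieve this.

We borrow normal bubbles from [19], greedy spanners from [20], the style of error analysis without regularity from [21], and weighted interior penalties from [23]. The scheme in Theorem 2 is of the type introduced in [16]. Our stencil bounds are absolute constants, but we do not claim that they are minimal. The constants for elasticity depend on the contrast in shear stiffness.

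## 2. Setting and results

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz polytope. Write $\partial\Omega=\Gamma_D\cup\Gamma_N$ with $|\Gamma_D|>0$, and let $H^1_D$ denote the $H^1$ functions vanishing on $\Gamma_D$.

A mesh is a partition of $\Omega$ into polytopes $K$ of diameter $h_K$. Each face is planar, and either separates two cells or lies in $\Gamma_D$ or $\Gamma_N$. Two cells may share several faces, so hanging nodes and hexahedra with triangulated faces are allowed. Shape regularity means the following, for a fixed $\rho>0$.

**(M1)** Each $K$ is star-shaped with respect to a ball $B(c_K,\rho h_K)$. There is a conforming simplicial submesh, resolving all cells and faces, in which each simplex of $K$ contains a ball of radius $\rho h_K$.

A *$k$-frame* of $K$ is a set of $k$ faces of $K$, none on $\Gamma_N$, whose outward unit normals are pairwise at distance at least $\rho$, and whose interior members lead to distinct neighbors. A cell with a $(d+1)$-frame is *rich*.

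**(M2)** Each cell has a $d$-frame, and is rich or shares a face with a rich cell. We put $r=1$ if all cells are rich, and $r=2$ otherwise.

**(M3)** Each cell has $d$ faces, possibly on $\Gamma_N$, with $|\det(n_1,\dots,n_d)|\ge\rho^d$, whose interior members lead to distinct neighbors.

*For convex cells, (M1) implies (M3), and it implies that every cell without a face on $\Gamma_N$ is rich.* Indeed, the ray from $c_K$ in a unit direction $e$ leaves $K$ through a face with $n\cdot e\ge\rho$. Choosing $e$ orthogonal to the normals already selected gives $n_1,\dots,n_d$. Choosing $e$ with $e\cdot n_i\le0$ for $i\le d$ gives one more face. By convexity, different normals lead to different neighbors. Thus (M2) only restricts convex cells at the traction boundary, as does assumption (M1) of [1].

**Notation.**

- $N_k(K)$ is the set of cells reachable from $K$ by crossing at most $k$ faces.
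- $\mathcal F$ is the set of faces not on $\Gamma_N$, and $h_F$ is the diameter of $F$.
- Each face has a normal $n_F$, pointing from $K$ to $L$, or outward on $\partial\Omega$. We put $[z]=z_L-z_K$, with $z_L=0$ on $\Gamma_D$.
- $\{z\}$ is the mean of the two traces, or the single trace on $\partial\Omega$.
- For a cellwise constant tensor $\tau$, $j_F(\tau)=\sum_{K\supset F}\tau_Kn_K$, where $n_K$ is the outward normal.
- A bar denotes cell averages, $\nabla_h$ is the cellwise gradient, $h|_K=h_K$, and $\|y\|_{1,h}=\|h^{-1}y\|+\|\nabla_hy\|$. Unmarked norms are $L^2$ norms.

The elasticity problem, for $f\in L^2$, is
$$-\operatorname{div}\sigma=f,\qquad \sigma=C\epsilon(u),\qquad u|_{\Gamma_D}=0,\qquad \sigma n|_{\Gamma_N}=0 .$$
On $K$ we have $C_K\epsilon=C_K^0\epsilon+\lambda_K(\operatorname{tr}\epsilon)I$. Here $C_K^0$ is a constant symmetric operator on symmetric matrices with spectrum in $[\alpha,1/\alpha]$, and **the numbers $\lambda_K\ge0$ are arbitrary**. We let $C$ act on any matrix through its symmetric part.

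A *cell-centered scheme* consists of points $x_K\in K$, unknowns $v=(v_K)$, and face tractions $t_F(v,f)$ that are linear in $(v,f)$ and vanish on $\Gamma_N$. With $t_K=(n_K\cdot n_F)t_F$, its equations are
$$\int_{\partial K}t_K+\int_Kf=0\qquad\text{for all }K. \tag{1}$$
Its matrix is defined by $(\mathbf Av)_K=-\int_{\partial K}t_K(v,0)$.

A *patch solution* on a set of cells is a cellwise affine function $z$ whose displacement and traction are continuous between these cells, and which satisfies the boundary conditions on their boundary faces. The scheme is *exact* if $t_F$ is the true traction whenever, on the stencil of $F$, $f=0$ and $v_K=z(x_K)$ for a patch solution $z$.

Fix $0<\theta\le\rho/2$. The constants hidden in $\lesssim$ and $\simeq$ depend only on $\Omega,\Gamma_D,\rho,\theta,\alpha$. Put
$$\mathcal E(f)=\|\nabla u-\overline{\nabla u}\|+\|\sigma-\bar\sigma\|+\|hf\| .$$

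**Theorem 1 (elasticity).** Assume (M1) and (M2). There are points with $|x_K-c_K|\le\theta h_K$ and an exact cell-centered scheme with the following properties.

(a) For $F\subset\partial K$, the traction $t_F$ is affine on $F$ and has stencil $N_{4r+5}(K)$. Row $K$ of $\mathbf A$ involves only $N_{4r+4}(K)$.

(b) $\mathbf A$ is symmetric, and $v^T\mathbf Av\gtrsim\sum_{F\in\mathcal F}h_F^{d-2}|[v]|^2$.

(c) The solution $u_h$ balances force and moment: $\int_{\partial K}t_K\cdot\xi+\int_Kf\cdot\xi=0$ for every cell $K$ and every rigid motion $\xi$.

(d) Local formulas produce from $u_h$ a cellwise affine displacement $w_h$ and a cellwise constant symmetric stress $\sigma_h$ with
$$\|u-w_h\|+\|\nabla_h(u-w_h)\|+\|\sigma-\sigma_h\|_*+\Big(\sum_Kh_K\|t_K-\sigma_hn_K\|_{\partial K}^2\Big)^{1/2}\lesssim\mathcal E(f).$$
Here $\|\cdot\|_*$ is the $L^2$ norm. If $\Gamma_N=\emptyset$ and $\lambda$ is not constant, it is taken modulo constant multiples of $I$.

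(e) For all $g\in L^2$, $|(g,u-w_h)|\lesssim\mathcal E(f)\mathcal E(g)$. In particular, if $(\sum_K|u|_{2,K}^2+|\sigma|_{1,K}^2)^{1/2}\le C_R\|f\|$ for all loads, then
$$\|u-w_h\|+\Big(\sum_K|K|\,|u(x_K)-u_{h,K}|^2\Big)^{1/2}\lesssim(1+C_R)^2h_{\max}^2\|f\| .$$

Part (d) assumes no regularity. For a fixed problem $\mathcal E(f)\to0$ as $h_{\max}\to0$, and $\mathcal E(f)=O(h_{\max})$ if $\nabla u$ and $\sigma$ are piecewise $H^1$. For a homogeneous isotropic body clamped on a convex polygon, $C_R$ is independent of $\lambda$ [24].

For Darcy flow, $u$ is scalar and $\sigma=A\nabla u$. Here $A_K=\kappa_KA_K^0$, the matrix $A_K^0$ is symmetric with spectrum in $[\alpha,1/\alpha]$, and **the numbers $\kappa_K>0$ are arbitrary**. Let $\kappa_F=\min_{K\supset F}\kappa_K$.

**Theorem 2 (Darcy flow).** Assume (M1) and (M3). There are points with $|x_K-c_K|\le\theta h_K$ and an exact cell-centered scheme whose flux between $K$ and $L$ has stencil $N_2(K)\cup N_2(L)$. Row $K$ of $\mathbf A$ involves only $N_3(K)$. The matrix is symmetric and spectrally equivalent to a two-point matrix:
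$$v^T\mathbf Av\simeq\sum_{F\in\mathcal F}\kappa_Fh_F^{d-2}[v]^2 .$$
If $u$ is cellwise $H^2$, then the fluxes and a local cellwise affine reconstruction $w_h$ satisfy
$$\|\kappa^{1/2}\nabla_h(u-w_h)\|^2+\sum_{F\in\mathcal F}\frac{h_F^{2-d}}{\kappa_F}\Big|\int_F(t_F-\sigma\cdot n_F)\Big|^2\lesssim\sum_K\kappa_Kh_K^2|u|_{2,K}^2 .$$
These constants do not depend on $\kappa$. Without regularity, $\|\nabla_h(u-w_h)\|\le c\,\mathcal E(f)$, where $c$ also depends on the bounds of $\kappa$.

For the negative result, call a matrix indexed by the cells *$m$-consistent* if two conditions hold. First, row $K$ involves only cells within $m$ steps of $K$, where a step now joins any two cells that touch. Second, if none of those cells touches $\partial\Omega$, the row annihilates the point values of every cellwise affine weak solution of $\operatorname{div}\sigma=0$ in $\Omega$. Every exact scheme with stencils of bounded radius gives such a matrix.

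**Theorem 3 (obstructions).** The following hold in the plane, both for Darcy flow and for elasticity.

(a) There is $\rho>0$ such that, for every $m$, some mesh satisfies (M1)–(M3), with $c_K$ the centroid, and has this property: for constant coefficients and $x_K=c_K$, every $m$-consistent matrix is singular.

(b) For every $m$, there are logically Cartesian meshes of convex quadrilaterals, arbitrarily close to a square grid, and layered coefficients (depending on the mesh), for which every $m$-consistent matrix based on the centroids is singular.

(c) There is a mesh of convex cells on which, for constant coefficients, no $1$-consistent matrix is SPD. This holds for all points $x_K$ sufficiently close to the centroids.

### Standard facts

Under (M1), each cell has boundedly many faces, neighboring cells have comparable sizes, and the usual trace, inverse and Poincaré inequalities hold. We also use the following.

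**(F1)** For cellwise affine $w$, nodal averaging on the submesh gives $\mathcal Ow\in H_D^1$ with $\|w-\mathcal Ow\|_{1,h}^2\lesssim\sum_{\mathcal F}h_F^{-1}\|[w]\|_F^2$ [22].

**(F2)** Korn's inequality holds on $H^1_D$. The divergence on $H^1_D$ has a bounded right inverse, defined on $L^2$ if $\Gamma_N\neq\emptyset$ and on mean-zero functions otherwise.

Let $\pi u$ be the cellwise affine function with the same cell means of value and gradient as $u$. Then $C\nabla_h\pi u=\bar\sigma$, and
$$\|u-\pi u\|_{1,h}^2+\sum_{F\in\mathcal F}h_F^{d-2}\|[\pi u]\|_{\infty,F}^2+\sum_{F\not\subset\Gamma_D}h_F^d|j_F(\bar\sigma)|^2\lesssim\mathcal E(f)^2. \tag{2}$$
The first two terms are bounded by the Poincaré and trace inequalities. For the third, take a face bubble $b$ in the direction of $j_F(\bar\sigma)$ and use $\int_Fj_F(\bar\sigma)\cdot b=(f,b)-(\sigma-\bar\sigma,\nabla b)$.

## 3. Choosing the cell points

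**Lemma 1.** Let finitely many variables range over closed balls of dimension at most $3$. Let $P_\mu$ be polynomials of degree at most $D$. Suppose that each polynomial involves at most $D$ variables, and each variable occurs in at most $D$ polynomials. Then one choice of the variables gives $|P_\mu|\ge c(D)\max|P_\mu|$ for all $\mu$, where $c(D)>0$.

*Proof.* Rescale to unit balls. Consider at most $D$ polynomials $q_i$ of degree at most $D$ on one ball, each with $\max|q_i|=1$. Their product is nonzero, so by compactness its maximum modulus is at least some $c_0(D)>0$. At a maximizer, every $|q_i|\ge c_0$.

Now fix the variables one at a time. In each $P_\mu$ containing the current variable, temporarily freeze the other unfixed variables at a maximizer of $|P_\mu|$. By the previous paragraph, we can fix the current variable so that each maximum over the remaining variables is at least $c_0$ times its previous value. Each polynomial is affected at most $D$ times, so $c=c_0^D$ works. ∎

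Let $F$ separate $K$ from $L$. Let $n$ be its normal pointing into $L$, and $s$ the signed distance from its plane. Define
$$Qa=(C_L(a\otimes n))n=Q^0a+\lambda_L(a\cdot n)n .$$
The matrix $Q^0$ is uniformly SPD, and $Q^{-1}n=(Q^0)^{-1}n/(1+\lambda_Ln\cdot(Q^0)^{-1}n)$. Hence
$$\|Q^{-1}\|+\lambda_L|Q^{-1}n|\lesssim1. \tag{3}$$
An affine field $z$ on $K$ continues to $L$, with continuous displacement and traction, as
$$T_Fz=z+s\,Q^{-1}\big((C_K-C_L)\nabla z\big)n=z+s\,\big(J\nabla z+(\operatorname{div}z)\,g\big). \tag{4}$$
Here $\|J\|\lesssim1$ by (3), whereas $g=\lambda_KQ^{-1}n$ may be arbitrarily large.

For cellwise affine $z$ and $F\in\mathcal F$, put
$$D_F(z)=\|[z]\|_{\infty,F}+h_F|j_F(C\nabla_hz)|,$$
omitting the second term on $\Gamma_D$.

**Lemma 2.** $\|z_L-T_Fz_K\|_{\infty,L}\lesssim D_F(z)$.

*Proof.* The difference equals $[z]$ on $F$. Write its gradient as $B+a\otimes n$ with $Bn=0$, so that $|B|\lesssim h_F^{-1}\|[z]\|_{\infty,F}$. Its traction is $-j_F(C\nabla_hz)$. Therefore
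$$Qa=-j_F(C\nabla_hz)-(C_L^0B)n-\lambda_L(\operatorname{tr}B)n,$$
and (3) bounds $a$. ∎

Choose a maximal set of rich cells no two of which share a face. Call them *hubs*, and call all other cells *ordinary*. Each cell $K$ receives $d+1$ *sites*. For a hub they are the faces of a $(d+1)$-frame. For an ordinary cell they are $K$ itself and the faces of a $d$-frame.

Our variables are points $x_K\in\bar B(c_K,\theta h_K)$ and, on each Dirichlet face, a point $x_F$ in a fixed $(d-1)$-ball in $F$ of radius $\simeq h_F$. For an affine field $z$, let $\mathcal A_Kz\in(\mathbb R^d)^{d+1}$ list one value per site:

- $z(x_K)$ for the site $K$;
- $(T_Fz)(x_L)$ for a face $F$ leading to $L$;
- $z(x_F)$ for a Dirichlet face $F$.

**Lemma 3.** The points can be chosen so that $\|z\|_{\infty,K}\lesssim|\mathcal A_Kz|$ for all cells $K$ and all affine fields $z$.

*Proof.* Fix $K$, and scale so that $h_K=1$ and $c_K=0$. Number the sites $0,\dots,d$, with variables $x_j$. Let $g_j$ be the vector in (4) for an interior face, and $g_j=0$ otherwise. Put $\gamma=1+\max|g_j|$.

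By (4), $\mathcal A_K=\mathcal A^0+\mathbf g\otimes\operatorname{div}$. Here $\mathbf g=(s_j(x_j)g_j)_j$, and the entries of $\mathcal A^0$ are affine in the $x_j$ with bounded coefficients. The perturbation has rank one, so all minors of $\mathcal A_K$ are $O(\gamma)$. By Cramer's rule it suffices to achieve $|\det\mathcal A_K|\gtrsim\gamma$ for all $K$.

By Lemma 1 and the equivalence of norms on polynomials, it therefore suffices to show
$$\|\det\mathcal A_K\|\gtrsim\gamma . \tag{5}$$
Here the norm is the maximum over all $|x_j|\le3$, with Dirichlet points confined to their planes. In particular, we may now test with points on the face planes, where the material drops out.

*Step 1: geometry.* Let $H_j$ be the plane of face $j$. For the site $K$, take any hyperplane through $0$. The face planes have distances in $[\rho,1]$ from $0$ and have separated outward normals. So $(H_j)$ ranges over a compact family of pairwise distinct hyperplanes.

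Fix an index $i$ and a unit vector $b$. Let $\Delta(y)$ be the determinant with columns $(1,y_j)$, and let $\Delta_i(y)$ be the same determinant with column $i$ replaced by $(0,b)$. We claim that neither vanishes identically on $\prod H_j$.

By multilinearity, we may choose the columns in the spans $V_j$ of $\{1\}\times H_j$. These are distinct hyperplanes of $\mathbb R^{d+1}$. Starting with $(0,b)$ if it is present, choose all but the last two columns to be independent. Their span $W$ has dimension $d-1$. The last two spaces $V_j$ have nonzero images in the plane $\mathbb R^{d+1}/W$, and together they span it. So the basis can be completed, which proves the claim.

Thus $\Delta\Delta_i$ is a nonzero polynomial on $\prod H_j$. By compactness there are $y_j\in H_j$ with $|y_j|\le2$ and $|\Delta(y)|,|\Delta_i(y)|\gtrsim1$.

*Step 2: the determinant.* Take $i$ with $|g_i|$ maximal, and $b=g_i/|g_i|$ (any $b$ if $g_i=0$). At $x=y$, the map $\mathcal A_K$ evaluates $z$ at the vertices of a simplex. Hence $\det\mathcal A_K=\pm\Delta^d$, and $\|\det\mathcal A_K\|\gtrsim1$.

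If $g_i\ne0$, move $x_i$ to $y_i+tn_i$ and use
$$\det\mathcal A_K=\det\mathcal A^0+\operatorname{div}\big(\operatorname{adj}(\mathcal A^0)\mathbf g\big).$$
Let $\ell_i$ be the barycentric coordinate of $y_i$. The derivative at $t=0$ is
$$O(1)\pm\Delta^d\,g_i\cdot\nabla\ell_i=O(1)\pm|g_i|\,\Delta^{d-1}\Delta_i .$$
So $|g_i|\lesssim1+\|\det\mathcal A_K\|$. Together with the previous bound, this gives (5). ∎

## 4. The elasticity scheme

### Reconstruction

Fix points as in Lemma 3. Given cell values $v$, define a cellwise affine field $w$ in two stages, always with datum $0$ at Dirichlet sites.

1. For a hub $S$, let $\mathcal A_Sw_S$ equal the values $v_L$ of its frame neighbors. These neighbors are ordinary.
2. For an ordinary cell $K$, let $\mathcal A_Kw_K$ equal $v_K$ and the values of its frame neighbors, except that a hub $S$ contributes $w_S(x_S)$ in place of $v_S$.

Thus **$w$ does not depend on the hub values**. The *excess*
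$$e_K=v_K-w_K(x_K)$$
vanishes on ordinary cells. On hubs it can be prescribed freely without changing $w$. Note that $w_K$ depends only on $N_2(K)$, and $e_S$ only on $N_1(S)$.

**Lemma 4.** Let $z$ be cellwise affine, and let $v_K=z_K(x_K)$ on ordinary cells. Then $\|w_K-z_K\|_{\infty,K}\lesssim\sum_FD_F(z)$. The sum runs over the frame of $K$ and the frames of the hubs among its frame neighbors.

*Proof.* An entry of $\mathcal A_K(w_K-z_K)$ is $0$ at the site $K$ and $[z](x_F)$ at a Dirichlet site. At a neighbor $L$ it is $(z_L-T_Fz_K)(x_L)$, plus $(w_L-z_L)(x_L)$ if $L$ is a hub. Apply Lemmas 2 and 3, first to hubs and then to ordinary cells. ∎

### Clusters and gates

By maximality and (M2), each cell is within $r$ steps of a hub. A breadth-first search from the hubs partitions the mesh into face-connected *clusters*. Each cluster contains one hub $S$ and lies in $N_r(S)$. Let $\mathcal G$ be the graph joining clusters that share a face.

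**Lemma 5.** There is a subgraph of $\mathcal G$ in which any two neighbors in $\mathcal G$ are joined by a path of length $\lesssim1$. Each of its edges can be assigned to one endpoint so that no cluster receives more than two edges.

*Proof.* We first construct a random partition of the clusters. Fix $b\ge1$, and cut $\mathbb R$ into intervals of length $b$ with a uniform random shift. For each interval $[t-b,t)$, cut $\mathbb R^d$ into cubes of side $b2^t$, again with a uniform random shift. Put two clusters in the same class if their hubs have $\log_2h_S$ in the same interval and $c_S$ in the same cube.

The balls $B(c_S,\rho h_S)$ are disjoint, so a class has at most $k\simeq(b2^b)^d$ members. Adjacent clusters have comparable hub sizes, and their hubs are at distance $\lesssim h_S$. They are therefore separated with probability $\lesssim1/b$. Fix $b$ so that this probability is at most $1/3$.

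Now go through the edges of $\mathcal G$, keeping an edge unless its endpoints are already joined by at most $k$ kept edges. The resulting graph has the path property and has no cycle of length at most $k$.

Consider any nonempty subgraph of it, with $n$ vertices and $m$ edges. Some realization of the partition leaves at least $2m/3$ of these edges inside classes. Those edges form a forest, so $2m/3<n$. Hence some vertex has degree at most two. Assign its edges to it, delete it, and repeat. ∎

For each kept edge, choose one face between the two clusters and call it a *gate*. Call a face *free* if it is interior to a cluster or lies on $\Gamma_N$. By Lemma 5:

> (P) Any two adjacent cells are joined by a path of length $\lesssim1$ that crosses only gates and interior free faces.

### Energy

An *extended vector* $V$ consists of cell values $v$ and a number $\beta_F$ on each free face. On the at most two gates assigned to the cluster of $S$, define $\beta_F$ to be the first and second components of $e_S$, respectively. On all other faces put $\beta_F=0$. Define
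$$\hat V=\{w\}+\beta_Fn_F\ \text{ off }\Gamma_D,\qquad \hat V=0\ \text{ on }\Gamma_D,\qquad E_K(V)=\frac1{|K|}\int_{\partial K}\operatorname{sym}(\hat V\otimes n_K),$$
$$s_K(U,V)=h_K^{-1}\int_{\partial K}(\hat U-w_K(U))\cdot(\hat V-w_K(V))+h_K^{d-2}e_K(U)\cdot e_K(V),$$
$$a(U,V)=(CE(U),E(V))+s(U,V),\qquad s=\sum_Ks_K .$$
Write $|V|_s^2=s(V,V)$ and $\|V\|_X^2=\|E(V)\|^2+|V|_s^2$, so that $\|V\|_X^2\lesssim a(V,V)$. Expanding the two contributions of each face gives
$$|V|_s^2\simeq\sum_{\mathcal F}h_F^{-1}\|[w]\|_F^2+\sum_Fh_F^{d-2}\beta_F^2+\sum_Kh_K^{d-2}|e_K|^2. \tag{6}$$
The divergence theorem gives $\|E(V)-\operatorname{sym}\nabla_hw\|\lesssim|V|_s$. Using (F1), (F2) and $v_K=w_K(x_K)+e_K$, we obtain
$$\|w\|^2+\|\nabla_hw\|^2+\sum_{\mathcal F}h_F^{d-2}|[v]|^2\lesssim\|V\|_X^2 . \tag{7}$$
Thus $a$ is positive definite. The discrete problem is
$$a(U_h,V)=(f,w(V))\qquad\text{for all }V. \tag{8}$$
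Let $u_h$ be the cell values of $U_h$, and put $w_h=w(U_h)$ and $\sigma_h=CE(U_h)$.

A free $\beta_F$ enters the energy of only one cluster and does not enter the load. It is therefore eliminated locally. Let $U(v)$ minimize $a(V,V)$ over the free $\beta_F$, for given $v$, and define
$$v'^T\mathbf Av=a(U(v),U(v')).$$
Section 6 shows that this is the matrix of a scheme of the form (1). By (7), it satisfies Theorem 1(b).

The energy of the cluster of $S$ involves $w_L$ for $L\in N_{r+1}(S)$ and $e_{S'}$ for $S'\in N_{2r+1}(S)$. Hence it depends only on $v$ in $N_{2r+2}(S)$. This gives the matrix stencil in Theorem 1(a).

## 5. Error analysis

The next lemma is what prevents locking.

**Lemma 6.** Let $y\in H^1_D$. Prescribe any values on the ordinary cells, and let $w$ be their reconstruction. The hub values and the free $\beta_F$ can be chosen so that
$$\operatorname{tr}E(V)=\overline{\operatorname{div}y},\qquad |V|_s\lesssim\|y-w\|_{1,h}.$$
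If the prescribed values are the cell means of $y$, then $\|V\|_X\lesssim\|\nabla y\|$.

*Proof.* On every face off $\Gamma_D$, set provisionally $\beta_F=|F|^{-1}\int_F(y-\{w\})\cdot n_F$. This gives the required divergence in each cell. By the trace inequality, the first two sums in (6) are $\lesssim\|y-w\|_{1,h}^2$.

For each interior face that is neither free nor a gate, remove its flux $|F|\beta_F$ and send it along the path (P) between its two cells. No cell's net outflow changes. The paths have bounded length. Hence the faces on a path have comparable sizes, and each face lies on boundedly many paths. The bound on $\sum h_F^{d-2}\beta_F^2$ is therefore preserved.

Now choose each $e_S$ to reproduce the values on its gates, with its remaining components zero. This leaves $w$ unchanged, and (6) gives the first claim.

For the second claim, Lemma 4 with $z=\bar y$ gives $\|\bar y-w\|_{1,h}^2\lesssim\sum_{\mathcal F}h_F^{d-2}|[\bar y]|^2\lesssim\|\nabla y\|^2$. So $\|y-w\|_{1,h}\lesssim\|\nabla y\|$, which bounds both $|V|_s$ and $E(V)$. ∎

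**Interpolation.** Apply Lemma 6 with $y=u$ and the values $(\pi u)(x_K)$. Call the result $U^*$, with reconstruction $w^*$. Let $\bar\epsilon$ be the cell average of $\epsilon(u)$. The tensor $E(U^*)-\bar\epsilon$ is trace-free, so
$$CE(U^*)-\bar\sigma=C^0(E(U^*)-\bar\epsilon).$$
Lemma 4 and (2) now give
$$\|u-w^*\|_{1,h}+|U^*|_s+\|E(U^*)-\bar\epsilon\|+\|CE(U^*)-\bar\sigma\|\lesssim\mathcal E(f). \tag{9}$$

**Consistency.** Given $V$, add face bubbles to $\mathcal Ow$ to obtain $y\in H_D^1$ with $\int_Fy=\int_F\hat V$ on every face. By (F1), (6) and scaling, $\|y-w\|_{1,h}\lesssim|V|_s$. Since $E(V)$ is the cell average of $\epsilon(y)$,
$$(\bar\sigma,E(V))=(\bar\sigma,\nabla y)=(f,y)-(\sigma-\bar\sigma,\nabla_h(y-w)).$$
Consequently
$$|(f,w(V))-(\bar\sigma,E(V))|\lesssim\mathcal E(f)\,|V|_s. \tag{10}$$

**Displacement error.** Put $W=U_h-U^*$. By (8),
$$a(W,V)=\big[(f,w(V))-(\bar\sigma,E(V))\big]-(CE(U^*)-\bar\sigma,E(V))-s(U^*,V). \tag{11}$$
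By (9) and (10),
$$|a(W,V)|\lesssim\mathcal E(f)\|V\|_X,\qquad\text{and hence}\qquad\|W\|_X\lesssim\mathcal E(f). \tag{12}$$
With (7) and (9), this bounds the first two terms in Theorem 1(d).

**Stress error.** It remains to control the cellwise constant function $p=\lambda\operatorname{tr}E(W)$. For $y\in H^1_D$, take $V$ from the last claim of Lemma 6. Then
$$(p,\operatorname{div}y)=a(W,V)-(C^0E(W),E(V))-s(W,V)\lesssim\mathcal E(f)\|\nabla y\| .$$
By (F2), $\|p\|\lesssim\mathcal E(f)$, modulo constants if $\Gamma_N=\emptyset$. In that case $\int_\Omega\operatorname{tr}E(W)=0$, so $p$ has mean zero when $\lambda$ is constant. Together with (9) and (12), this gives
$$\|\sigma-\sigma_h\|_*\lesssim\mathcal E(f). \tag{13}$$

**Proof of Theorem 1(e).** For the load $g$, let $\tau$ be the exact stress, $Z_h$ the discrete solution and $Z^*$ the interpolant. Call a term *small* if its modulus is $\lesssim\mathcal E(f)\mathcal E(g)$. By (9), $(g,u-w^*)$ is small. Moreover
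$$(g,w_h-w^*)=a(W,Z_h-Z^*)+a(W,Z^*).$$
The first term is small by (12).

For the second, use (11) with $V=Z^*$. Its first and last terms are small, because $|Z^*|_s\lesssim\mathcal E(g)$. Its middle term is $-(E(U^*)-\bar\epsilon,CE(Z^*))$. By (9), replacing $CE(Z^*)$ by $\bar\tau$ changes this by a small term. Finally, $(\epsilon(u),\tau)=(g,u)$ gives
$$(E(U^*)-\bar\epsilon,\bar\tau)=\big[(\bar\tau,E(U^*))-(g,w^*)\big]+(g,w^*-u)+(\epsilon(u)-\bar\epsilon,\tau-\bar\tau).$$
All three terms are small, the first by (10) for the load $g$. This proves the first claim.

Under the regularity hypothesis, $\mathcal E(g)\lesssim(1+C_R)h_{\max}\|g\|$ for all $g$, and the $L^2$ bound follows. For the point values, write
$$u(x_K)-u_{h,K}=(u-\pi u)(x_K)+(\pi u-w_h)(x_K)-e_K(U_h).$$
Bound these terms by $\|u-\pi u\|_{\infty,K}\lesssim h_K^{2-d/2}|u|_{2,K}$, by an inverse inequality, and by $|U_h|_s\lesssim\mathcal E(f)$, respectively. ∎

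## 6. Local tractions

Fix any cell values $v$, and put $U=U(v)$ and $\Sigma=CE(U)$. Let $\xi$ be a cellwise rigid motion. Let $V_\xi$ have cell values $\xi_K(x_K)$ and zero free $\beta_F$.

Each $\Sigma_K$ is constant and symmetric, so $\int_{\partial K}\Sigma_Kn_K\cdot\xi_K=0$. Hence
$$(\Sigma,E(V_\xi))=\sum_K\int_{\partial K}\Sigma_Kn_K\cdot(\hat V_\xi-\xi_K).$$
Regrouping by faces gives
$$a(U,V_\xi)-(f,w(V_\xi))=\sum_{\mathcal F}\int_F\{\Sigma\}n_F\cdot[\xi]+\sum_K\Lambda_K(\xi)-(f,\xi), \tag{14}$$
where
$$\Lambda_K(\xi)=\sum_{F\subset\partial K,\ F\not\subset\Gamma_D}\nu_F\int_Fj_F(\Sigma)\cdot(\hat V_\xi-\{\xi\})+s_K(U,V_\xi)-(f,w(V_\xi)-\xi)_K .$$
Here $\nu_F=1/2$ on interior faces and $\nu_F=1$ on $\Gamma_N$.

Let $\mathcal F_K$ consist of the faces in $\mathcal F$ all of whose adjacent cells lie in $N_{r+2}(K)$. Since $C\nabla_h\xi=0$, Lemma 4 bounds each difference $w_L(V_\xi)-\xi_L$ and each excess occurring in $\Lambda_K$ by the jumps of $\xi$ on $\mathcal F_K$. Therefore
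$$|\Lambda_K(\xi)|\lesssim\eta_K\Big(h_K^{-1}\sum_{F\in\mathcal F_K}\|[\xi]\|_F^2\Big)^{1/2},$$
$$\eta_K^2=\sum_{F\subset\partial K,\ F\not\subset\Gamma_D}h_F^d|j_F(\Sigma)|^2+s_K(U,U)+h_K^2\|f\|_K^2 .$$
So $\Lambda_K$ is a linear functional on the finite-dimensional space of jump families $([\xi]|_F)_{F\in\mathcal F_K}$. Let $(t_F^K)$ be its $L^2$ Riesz representative in that space. It is affine on each face, it is linear in $(v,f)$, and
$$h_K\sum_{F\in\mathcal F_K}\|t^K_F\|_F^2\lesssim\eta_K^2 . \tag{15}$$
Define $t_F=0$ on $\Gamma_N$, and otherwise
$$t_F(v,f)=\{\Sigma\}n_F+\sum_{K:\,F\in\mathcal F_K}t_F^K .$$
Then (14) becomes
$$a(U(v),V_\xi)-(f,w(V_\xi))=-\sum_K\Big(\int_{\partial K}t_K\cdot\xi_K+\int_Kf\cdot\xi_K\Big). \tag{16}$$

**Balance.** The vector $U(v)$ is $a$-orthogonal to variations of the free $\beta_F$. Taking $\xi$ cellwise constant in (16) therefore shows that (1) has the matrix $\mathbf A$ and is equivalent to (8). Taking a general $\xi$ proves (c).

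**Stencil.** The functional $\Lambda_K$ depends on $U(v)$ only through clusters with hubs in $N_{r+1}(K)$. So it depends only on $v$ in $N_{3r+3}(K)$. It contributes only to faces within $N_{r+2}(K)$. This gives the radius $4r+5$ and completes (a).

**Exactness.** Suppose that $v$ samples a patch solution $z$, and $f=0$, on the stencil of $F$. By Lemma 4, all reconstructions involved equal $z$ and all excesses involved vanish.

With zero free $\beta$, each cluster involved has $E_K=\epsilon(z_K)$ and $s_K=0$. The derivative of its energy with respect to a free $\beta_{F'}$ is then $2|F'|\,j_{F'}(C\nabla_hz)\cdot n_{F'}=0$. So zero is the minimizer. All relevant $\eta_K$ vanish, and $t_F=C\epsilon(z)n_F$.

**Accuracy.** For the discrete solution, (2), (9), (12) and (13) give $\sum\eta_K^2\lesssim\mathcal E(f)^2$. When $\Gamma_N=\emptyset$, we use here that a constant multiple of $I$ has no interior jumps. Now (15) bounds the last term in (d). This completes the proof of Theorem 1. ∎

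## 7. Proof of Theorem 2

**Points and reconstruction.** No hubs are needed. For the faces $F_1,\dots,F_d$ of $K$ given by (M3), define weights $\omega_j$ and vectors $\zeta_j$ as follows.

- If $F_j$ leads to $L$, then
$$\omega_j=\frac{\kappa_L}{\kappa_K+\kappa_L},\qquad\zeta_j=\omega_j\Big(x_L-x_K+s_j(x_L)\frac{(A_K-A_L)n_j}{n_j\cdot A_Ln_j}\Big).$$
- On $\Gamma_D$, $\omega_j=1$ and $\zeta_j=x_{F_j}-x_K$.
- On $\Gamma_N$, $\omega_j=0$ and $\zeta_j=h_KA_K^0n_j$.

In all cases $|\zeta_j|\lesssim h_K$ and
$$\kappa_K\omega_j^2\le\kappa_{F_j}. \tag{17}$$
Let $Tz$ be the continuation of an affine function $z$ across an interior face $F_j$ with continuous value and flux. Then $\nabla z\cdot\zeta_j=\omega_j(Tz(x_L)-z(x_K))$.

We claim that the points can be chosen so that $|\det(\zeta_1,\dots,\zeta_d)|\gtrsim h_K^d$ for every $K$. Scale to $h_K=1$ and set $x_K=c_K=0$. Then $\zeta_j$ depends only on its own variable. Moreover, $A_K^0n_j$ is a linear combination, with bounded coefficients, of values of $\zeta_j$ at bounded points:

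- If $\omega_j\ge1/2$, then $\zeta_j(x)=\omega_jx$ on the face plane, which has distance at least $\rho$ from $0$.
- If $0<\omega_j<1/2$, then $\zeta_j(x+A_L^0n_j)-\zeta_j(x)=(1-\omega_j)A_K^0n_j$.
- On $\Gamma_N$ there is nothing to prove.

By (M3), $|\det(A^0_Kn_1,\dots,A^0_Kn_d)|\gtrsim1$. By multilinearity, the polynomial $\det(\zeta_1,\dots,\zeta_d)$ has norm $\gtrsim1$. Lemma 1 proves the claim.

Define $w=w(v)$ by
$$w_K(x_K)=v_K,\qquad\nabla w_K\cdot\zeta_j=\omega_j(v_{L_j}-v_K),$$
where $L_j$ is the neighbor across $F_j$ and $v_{L_j}=0$ on the boundary. Then
$$w(v)=v+\sum_{F\in\mathcal F}[v]_F\,\psi_F . \tag{18}$$
Each $\psi_F$ is cellwise affine and supported in the cells adjacent to $F$. On such a cell $K$, it vanishes unless $F$ is one of the $F_j$, and then $\|\psi_F\|_{\infty,K}\lesssim\omega_j$.

**The scheme.** Let $q_F(y)$ be the trace of $A\nabla y\cdot n_F$ from a fixed adjacent cell with $\kappa_K=\kappa_F$. Put
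$$a(y,z)=(A\nabla_hy,\nabla_hz)+\sum_{\mathcal F}\int_F\Big(q_F(y)[z]+q_F(z)[y]+\frac{\eta\kappa_F}{h_F}[y][z]\Big),$$
$$\|y\|_Y^2=\|\kappa^{1/2}\nabla_hy\|^2+\sum_{\mathcal F}\Big(\frac{\kappa_F}{h_F}\|[y]\|_F^2+\frac{h_F}{\kappa_F}\|q_F(y)\|_F^2\Big).$$
For cellwise affine $y$, the terms with $q_F$ in this norm are $\lesssim\|\kappa^{1/2}\nabla_hy\|^2$. By Young's inequality, we can fix $\eta=\eta(\rho,\alpha)$ so that $a$ is coercive on such functions. The form is continuous in $\|\cdot\|_Y$.

The scheme is $a(w(u_h),w(v))=(f,w(v))$ for all $v$, and we put $w_h=w(u_h)$. By (18), it has the form (1) with constant face fluxes given explicitly by
$$|F|\,t_F(v,f)=\int_F\Big(q_F(w)+\frac{\eta\kappa_F}{h_F}[w]\Big)+a(w,\psi_F)-(f,\psi_F),\qquad w=w(v). \tag{19}$$
Since $w_K$ depends only on $N_1(K)$, the stencils are as stated. A patch solution is reproduced by $w$, and integration by parts then gives $a(w,\psi_F)=0$. So the scheme is exact.

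By (17),
$$\|\psi_F\|_Y^2\lesssim\kappa_Fh_F^{d-2}. \tag{20}$$
With (18), this gives the upper spectral bound. The lower bound follows from coercivity and $|[v]_F|\lesssim\|[w]\|_{\infty,F}+h_F\sum_{K\supset F}|\nabla w_K|$.

**Error estimate.** Let $u$ be cellwise $H^2$. Put $z=\pi u$, and let $w^*$ be the reconstruction of the values $z(x_K)$. Let $\delta_K=h_K^{2-d/2}|u|_{2,K}$. On an interior face $F_j$,
$$|\nabla(w^*_K-z_K)\cdot\zeta_j|=\omega_j|(z_L-Tz_K)(x_L)|\lesssim\omega_j\Big(\|[z]\|_{\infty,F_j}+\frac{h_K}{\kappa_L}|j_{F_j}(A\nabla_hz)|\Big). \tag{21}$$
The trace inequality bounds the right side by
$$\omega_j\Big(\delta_K+\delta_L+\frac{\kappa_K\delta_K+\kappa_L\delta_L}{\kappa_L}\Big)\lesssim\delta_K+\omega_j\delta_L .$$
On a boundary face the left side of (21) is $|z_K(x_{F_j})|$ or $h_K|A_K^0\nabla z_K\cdot n_j|$, and both are $\lesssim\delta_K$. Using (17) and $w_K^*(x_K)=z_K(x_K)$, we obtain
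$$\|u-w^*\|_Y^2\lesssim\sum_K\kappa_Kh_K^2|u|_{2,K}^2 .$$

Integration by parts gives $a(u,y)=(f,y)$ for cellwise affine $y$. By Céa's argument, $e=w_h-u$ satisfies the same bound. By (19),
$$\int_F(t_F-\sigma\cdot n_F)=\int_F\Big(q_F(e)+\frac{\eta\kappa_F}{h_F}[e]\Big)+a(e,\psi_F).$$
The flux estimate follows from (20) and the bounded overlap of the supports.

**No regularity.** Now let constants depend on the bounds of $\kappa$. By (21), its boundary versions and (2), $\|w^*-z\|_Y\lesssim\mathcal E(f)$. For cellwise affine $y$, put $\chi=y-\mathcal Oy$. Then
$$\begin{aligned}a(z,y)-(f,y)={}&(A\nabla_h(z-u),\nabla\mathcal Oy)-(f,\chi)+\sum_{\mathcal F}\int_F\Big(q_F(y)+\frac{\eta\kappa_F}{h_F}[y]\Big)[z]\\&+\Big[(A\nabla_hz,\nabla_h\chi)+\sum_{\mathcal F}\int_Fq_F(z)[\chi]\Big].\end{aligned}$$
After integration by parts, the last bracket is a sum over $F\not\subset\Gamma_D$ of integrals of $j_F(\bar\sigma)$ against one-sided traces of $\chi$. By (F1) and (2), the whole expression has modulus $\lesssim\mathcal E(f)\|y\|_Y$. Taking $y=w_h-w^*$ finishes the proof. ∎

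## 8. Proof of Theorem 3

Parts (a) and (b) rest on one observation. Suppose that a cellwise affine solution has a nonzero vector $v$ of centroid values, supported more than $2m$ steps from all cells touching $\partial\Omega$. Rows within $m$ steps of the support annihilate $v$ by consistency. All other rows annihilate it by locality. Hence $\mathbf Av=0$.

**(a)** Let $I_0=[0,1]$. Obtain $I_j$ by doubling $I_{j-1}$, to the right for odd $j$ and to the left for even $j$. Mesh $\Omega=I_n^2$ by the similar L-shaped cells $K_j=I_j^2\setminus I_{j-1}^2$, $1\le j\le n$, together with the two triangles into which the line $x=y$ cuts $I_0^2$.

The centroid of $[0,2]^2\setminus[0,1]^2$ is $(7/6,7/6)$, and this cell is star-shaped with respect to a ball about that point. All faces of $K_j$ have length comparable to $2^j$. The cell $K_j$ has three faces with different normals leading to $I_{j-1}^2$, to $K_{j+1}$ and to $K_{j+2}$ (or to the Dirichlet boundary). Each triangle has three distinct neighbors. So (M1)–(M3) hold with $\rho$ independent of $n$.

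The function $x-y$, or $(x-y)e_1$ for elasticity, vanishes at all centroids except those of the two triangles. Since $K_j$ touches $K_i$ only if $|i-j|\le2$, the observation applies for large $n$.

**(b)** Take $n>2m+2$ and $R\gg n$, and let $d_j=(\cos(j/R),\sin(j/R))$. The mesh vertices are $r_{ij}d_j$ for $|i|,|j|\le n$. Put $r_{ij}=R+i$ unless $i,j\ge1$. In that case let $r_{ij}$ be the root $b>R+i$ of
$$(R+i)\,b\,(b-R-i)=1 .$$
As $R\to\infty$, the translated mesh tends to the unit square grid.

Let $\varphi$ be continuous and linear on each sector between consecutive rays, with $\varphi(d_j)=(-1)^j$. Its integral over the triangle with vertices $0$, $ad_j$, $bd_{j+1}$ is
$$\tfrac16(-1)^j\,ab\,(a-b)\sin(1/R).$$
Each cell is the difference of two such triangles. By the choice of radii, $\varphi$ has mean zero on every cell except the one with $i,j\in\{0,1\}$. Thus exactly one centroid value is nonzero.

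It remains to choose coefficients for which $\varphi$ is a solution. Let $G_j$ be its gradient between $d_j$ and $d_{j+1}$. Since $G_j\cdot d_j\ne0$, we can successively choose vectors $\sigma_j=\sigma_{j-1}+a_jd_j$ with $\sigma_j\cdot G_j>0$. Their normal components are continuous across the rays. The matrix
$$A_j=\frac{\sigma_j\otimes\sigma_j}{\sigma_j\cdot G_j}+I-\frac{G_j\otimes G_j}{|G_j|^2}$$
is SPD and maps $G_j$ to $\sigma_j$.

For elasticity, use $\varphi e_1$, whose strains satisfy $d_j\cdot\epsilon_jd_j\ne0$. Choose symmetric tensors $\sigma_j=\sigma_{j-1}+a_jd_j\otimes d_j$ with $\sigma_j:\epsilon_j>0$. The same formula, on the space of symmetric matrices, gives the elasticity tensors.

**(c)** Identify the plane with $\mathbb C$, and let $\omega=e^{2\pi i/3}$ and $p=1+t(\omega-1)$ with $0<t<1$. Let $K_0$ be the convex quadrilateral with vertices $0,\bar\omega p,1,p$. For $R>1$, let $L_0$ be the triangle with vertices $1$, $1+R(\omega-1)$, $2-\bar\omega$. Put $K_k=\omega^kK_0$ and $L_k=\omega^kL_0$, with indices modulo $3$.

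The $K_k$ tile the triangle with vertices $1,\omega,\bar\omega$, and the $L_k$ surround it like a pinwheel. Complete these six cells to a convex mesh of a large square. Then $K_k$ touches only the other two inner cells, $L_k$ and $L_{k-1}$.

Let $x_k$ and $a_k$ be the centroids of $K_k$ and $L_k$, and put $\mu=(a_0+a_{-1})/2=\tfrac12e^{-i\pi/3}a_0$. As $t\to0$ and $R\to\infty$, we have $\arg x_0\to-\pi/3$ and $\arg\mu\to\pi/2$. Fix $t$ and $R$ so that $c=\operatorname{Re}(x_0/\mu)<0$.

The affine function $\ell_k(x)=1-\operatorname{Re}(x/(\omega^k\mu))$ vanishes at $a_k$ and $a_{k-1}$. The symmetric part of the matrix $X_{jk}=\ell_k(x_j)$ has entries $1-c\cos(2\pi(j-k)/3)$. Its eigenvalues are $3$, $-3c/2$ and $-3c/2$, so it is positive definite.

Let $B$ be the principal block of a $1$-consistent matrix on the three inner cells. For elasticity, take the block of first components and use $\ell_ke_1$. Row $K_k$ annihilates $\ell_k$, so $(BX)_{kk}=0$, and therefore $\operatorname{tr}(BX)=0$. If $B$ were SPD, then $\operatorname{tr}(BX)=\operatorname{tr}(B\operatorname{sym}X)>0$, a contradiction.

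If the six points are moved slightly, the $\ell_k$ can be adjusted continuously to keep their zeros, and $\operatorname{sym}X$ remains positive definite. ∎

## References

1. I. Ambartsumyan, E. Khattatov, J. M. Nordbotten, I. Yotov, *A multipoint stress mixed finite element method for elasticity on quadrilateral grids*, arXiv:1811.01928.
2. The same authors, *A multipoint stress mixed finite element method for elasticity on simplicial grids*, arXiv:1805.09920.
3. I. Yazici, I. Yotov, *Multipoint stress mixed finite element methods for elasticity on cuboid grids*, arXiv:2502.00163.
4. S. Fu, X. Zhong, *A kernel-aware two-grid preconditioner for cell-centered nearly incompressible elasticity*, arXiv:2609.38871.
5. J. M. Nordbotten, *Convergence of a cell-centered finite volume discretization for linear elasticity*, arXiv:1503.05040.
6. E. Keilegavlen, J. M. Nordbotten, *Finite volume methods for elasticity with weak symmetry*, arXiv:1512.01042.
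7. J. M. Nordbotten, E. Keilegavlen, *An introduction to multi-point flux (MPFA) and stress (MPSA) finite volume methods for thermo-poroelasticity*, arXiv:2001.01990.
8. J. M. Nordbotten, E. Keilegavlen, *Two-point stress approximation*, arXiv:2405.10390.
9. M. Botti, D. A. Di Pietro, A. Guglielmana, *A low-order nonconforming method for linear elasticity on general meshes*, arXiv:1902.02316.
10. J. Droniou, R. Kumar, *A locking-free nodal-based polytopal method for linear elasticity*, arXiv:2601.16728.
11. M. F. Wheeler, I. Yotov, *A multipoint flux mixed finite element method*, SIAM J. Numer. Anal. 44 (2006).
12. M. F. Wheeler, G. Xue, I. Yotov, *A multipoint flux mixed finite element method on distorted quadrilaterals and hexahedra*, Numer. Math. 121 (2012).
13. J. Droniou, *Finite volume schemes for diffusion equations: introduction to and review of modern methods*, Math. Models Methods Appl. Sci. 24 (2014).
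14. L. Agélas, R. Eymard, R. Herbin, *A nine-point finite volume scheme for the simulation of diffusion in heterogeneous media*, C. R. Math. 347 (2009).
15. R. Eymard, T. Gallouët, R. Herbin, *Discretisation of heterogeneous and anisotropic diffusion problems on general nonconforming meshes. SUSHI*, arXiv:0801.1430.
16. D. A. Di Pietro, *Cell centered Galerkin methods for diffusive problems*, ESAIM: M2AN 46 (2012); *On the conservativity of cell-centered Galerkin methods*, C. R. Math. 351 (2013).
17. R. Li, Z. Sun, F. Yang, Z. Yang, *A finite element method by patch reconstruction for the Stokes problem using mixed formulations*, arXiv:1806.09399.
18. I. Aavatsmark, G. T. Eigestad, B. T. Mallison, J. M. Nordbotten, *A compact multipoint flux approximation method with improved robustness*, Numer. Methods Partial Differential Equations 24 (2008).
19. C. Bernardi, G. Raugel, *Analysis of some finite elements for the Stokes problem*, Math. Comp. 44 (1985).
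20. I. Althöfer, G. Das, D. Dobkin, D. Joseph, J. Soares, *On sparse spanners of weighted graphs*, Discrete Comput. Geom. 9 (1993).
21. T. Gudi, *A new error analysis for discontinuous finite element methods for linear elliptic problems*, Math. Comp. 79 (2010).
22. O. Karakashian, F. Pascal, *A posteriori error estimates for a discontinuous Galerkin approximation of second-order elliptic problems*, SIAM J. Numer. Anal. 41 (2003).
23. A. Ern, A. Stephansen, P. Zunino, *A discontinuous Galerkin method with weighted averages for advection–diffusion equations with locally small and anisotropic diffusivity*, IMA J. Numer. Anal. 29 (2009).
24. S. C. Brenner, L.-Y. Sung, *Linear finite element methods for planar linear elasticity*, Math. Comp. 59 (1992).
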